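# Limits on 331 vector bosons for arbitrary lepton mixing from four-lepton interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** New lower limits are derived on the masses of the vector bosons of the minimal 331 Model. They follow from $e^+e^-\to e^+e^-,\ \mu^+\mu^-$ at LEP, muonium-antimuonium conversion, and three-lepton decays of the muon and the tau. For flavor-diagonal couplings, doubly-charged and singly-charged bileptons lighter than 2.2 TeV are excluded, compared with 1.3 TeV from the LHC. For every unitary lepton mixing matrix they are excluded below 1.56 TeV, which doubles the previous mixing-independent limit. A bilepton lighter than 2.1 TeV must couple almost entirely to $e\mu$ and $\tau\tau$. The limits do not depend on the exotic quark masses or on the bilepton branching ratios.

## I. INTRODUCTION

The minimal 331 Model [1] extends the Standard Model (SM) gauge group to $SU(3)_C\otimes SU(3)_L\otimes U(1)_X$. Each lepton doublet shares an $SU(3)_L$ multiplet with a charged antilepton. The new gauge bosons are the bileptons $Y^{\pm\pm}$ and $V^\pm$ and a neutral $Z'$. Anomalies cancel between families, which relates the number of families to the number of colors. The $U(1)_X$ coupling has a Landau pole near 4 TeV [2,3], so the available mass range is finite.

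Nepomuceno and Meirose [4] reinterpreted 36.1 fb$^{-1}$ of ATLAS data and obtained $M_Y>1.2$ TeV, $M_V>0.85$ TeV and $M_{Z'}>3.7$ TeV. With 139 fb$^{-1}$, Calabrese *et al.* [5] reached $M_Y>1.3$ TeV, and quote $Z'$ limits of about 4 TeV. A recent study finds that the High-Luminosity LHC could discover pair-produced bileptons up to about 2 TeV [3]. These analyses take the lepton couplings to be flavor diagonal.

In general the couplings contain an unknown unitary matrix [6]. Tully and Joshi [7] combined early LEP data with lepton-flavor-violating decays and found $M_Y>0.74$ TeV for arbitrary mixing. A recent review summarizes the existing constraints as $M_Y\gtrsim1$ TeV [8].

Stronger limits on particular couplings are implicit in model-independent studies. The muonium result of Ref. [9] is usually quoted as 850 GeV, but the coupling bound derived from it in Ref. [10] corresponds to 1.6 TeV for a diagonal gauge coupling. LEP constraints on a generic vector doublet, and on the operator it generates, are given in Refs. [11,12]. For a diagonal gauge coupling, the final LEP Bhabha limit alone corresponds to 2.1 TeV. That number is not claimed as new here. All of these constraints disappear if the $ee$ coupling vanishes.

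This work goes further in two ways. First, it combines the Bhabha and muonium likelihoods, which gives a stronger diagonal limit than either. Second, it treats all unitary mixing matrices analytically. The idea of pairing LEP data with rare decays is due to Ref. [7], and the decay rates and the two mixing patterns allowed by $\mu\to3e$ go back to Refs. [6,7]. Here a sum rule for tau decays makes the reduction to these patterns quantitative, with no scan and no symmetry assumption on the matrix.

Section II sets up the effective interaction and Section III the observables. The statistical procedure and a check of it are in Section IV. Sections V, VI and VII give the limits on $Y^{\pm\pm}$, $V^\pm$ and $Z'$, and Section VIII concludes.

## II. ANALYTICAL IMPLEMENTATION

In the charged-lepton mass basis the bilepton couplings are

$$
\mathcal L=\frac{g}{\sqrt2}\sum_{a,b}U_{ab}\,\overline{\ell^{\,c}_a}\gamma^\mu P_L\left(\ell_b\,Y^{++}_\mu+\nu_b\,V^+_\mu\right)+\text{h.c.},\tag{1}
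$$

where $a,b=e,\mu,\tau$ and $U$ is unitary. Since $SU(2)_L\subset SU(3)_L$, the coupling $g$ is the weak gauge coupling [3,5].

Exchange of $Y^{\pm\pm}$ gives $-(g^2/2M_Y^2)J^\dagger_\mu J^\mu$, with $J^\mu=\sum U_{ab}\overline{\ell^c_a}\gamma^\mu P_L\ell_b$. A Fierz transformation and the identity $\overline{\ell^c_a}\gamma^\mu P_L\ell^c_c=-\bar\ell_c\gamma^\mu P_R\ell_a$ turn this into

$$
\mathcal L_{\rm eff}=2\sqrt2\,G_F\,r\sum_{a,b,c,d}U_{ab}U^*_{cd}\,(\bar\ell_d\gamma_\mu P_L\ell_b)(\bar\ell_c\gamma^\mu P_R\ell_a),
\qquad r\equiv\frac{g^2}{4\sqrt2\,G_FM_Y^2}.\tag{2}
$$

Here $2\sqrt2G_F=32.99\ \text{TeV}^{-2}$ and $r\simeq M_W^2/M_Y^2$.

The observables depend on $U$ through the weights

$$
w_{aa}=|U_{aa}|^2,\qquad w_{ab}=|U_{ab}|^2+|U_{ba}|^2\quad(a\ne b).\tag{3}
$$

Adding the norms of row $a$ and column $a$ of $U$ gives

$$
w_{aa}+\tfrac12\sum_{b\neq a}w_{ab}=1.\tag{4}
$$

The coupling in Eq. (2) is evaluated at $M_Y$. One-loop SM running gives

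$$
4\pi/g^2=29.6+\frac{19}{12\pi}\ln\frac{M_Y}{M_Z},
$$

so $g^2>0.40$ for $M_Y\le2.3$ TeV. Additional light scalars can only increase $g$.

At LEP the bilepton is exchanged in the $u$ channel. Its propagator reduces Eq. (2) by a factor no smaller than $M_Y^2/(M_Y^2+s)$, with $s\le0.044\ \text{TeV}^2$. To allow for this, a limit $r<r_{\rm up}$ is converted to a mass limit as

$$
M_Y^2>\left(\frac{6.06\times10^{-3}}{r_{\rm up}}-0.044\right)\text{TeV}^2 .\tag{5}
$$

The calculation is at tree level. Scalar exchange is assumed to be negligible, as in the LHC analyses.

The $Z'$ can be neglected as well. Leptons have $X=0$, so its coupling to them is the flavor-universal $g\sqrt{1-3t^2}\,T_8$, where $t=\tan\theta_W$ and $|T_8|\le1/\sqrt3$. With the mass given in Section VII, its four-lepton coefficients are at most $(1-3t^2)^2/2\le0.5\%$ of $2\sqrt2G_Fr$.

## III. CROSS-SECTIONS AND WIDTHS

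**Lepton pairs at LEP.** The coefficient of $(\bar e_L\gamma_\mu e_L)(\bar e_R\gamma^\mu e_R)$ in Eq. (2) is $2\sqrt2G_F\,x$, with

$$
x=r\,w_{ee}\ge0.\tag{6}
$$

The two left-right operators in $e^+e^-\to\mu^+\mu^-$ have coefficients proportional to $|U_{e\mu}|^2$ and $|U_{\mu e}|^2$. They interfere identically with the SM amplitude (Eq. (8) of Ref. [12]). The interference therefore depends only on their average $2\sqrt2G_F\,y$, with

$$
y=\tfrac12\,r\,w_{e\mu}\ge0.\tag{7}
$$

The LEP combination [13] uses the Lagrangian

$$
\frac{4\pi}{(1+\delta)\Lambda^2}\sum_{i,j=L,R}\eta_{ij}\,(\bar e_i\gamma_\mu e_i)(\bar f_j\gamma^\mu f_j),
$$

with $\delta=1$ for $f=e$ and $\delta=0$ otherwise. Equations (6) and (7) match its model A0$^+$, defined by $\eta_{LR}=\eta_{RL}=+1$. Thus $x$ and $y$ each equal $4\pi/(2\sqrt2G_F\Lambda^2)$ in the corresponding channel.

Equation (2) also contains a helicity-flip term proportional to $U_{e\mu}U^*_{\mu e}$, which does not interfere with the SM. It adds at most $(2\sqrt2G_Fy)^2s/8\pi$ to the muon-pair cross-section, under 10% of the interference term at the limit. Like the interference, it raises the cross-section and lowers the forward-backward asymmetry. It is omitted.

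**Three-lepton decays.** The decay $\ell_i^-\to\ell_j^+\ell_k^-\ell_l^-$ is generated by the terms of Eq. (2) with $\{a,b\}=\{i,j\}$ and $\{c,d\}=\{k,l\}$. Different orderings of these pairs give different final helicities, so they do not interfere for massless daughters. Each contributes $r^2|U_{ab}|^2|U_{cd}|^2$ times the SM width for $\ell_i\to e\nu\bar\nu$. Hence

$$
B(\mu\to3e)=r^2w_{e\mu}w_{ee},\qquad
B(\tau^-\to\ell_j^+\ell_k^-\ell_l^-)=B_e\,r^2\,w_{j\tau}w_{kl},\tag{8}
$$

where $B_e=B(\tau\to e\nu\bar\nu)=0.178$.

Equation (4) implies

$$
w_{e\tau}+w_{\mu\tau}=2(1-w_{\tau\tau}),\qquad w_{ee}+w_{e\mu}+w_{\mu\mu}=1+w_{\tau\tau}.
$$

Summing Eq. (8) over the three same-sign pairs $kl$, and then over $j=e,\mu$, gives the sum rules

$$
\sum_{kl}B(\tau^-\to\ell_j^+\ell_k^-\ell_l^-)=B_er^2w_{j\tau}(1+w_{\tau\tau}),\qquad
\sum_{\text{six modes}}B=2B_er^2\left(1-w_{\tau\tau}^2\right).\tag{9}
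$$

The total rate depends on a single element of $U$ and vanishes only if $|U_{\tau\tau}|=1$.

**Muonium.** The conversion operator $(\bar\mu\gamma_\mu P_Le)(\bar\mu\gamma^\mu P_Re)$ has coefficient $2\sqrt2G_Fr\,U_{ee}U^*_{\mu\mu}$. The conversion probability is therefore proportional to

$$
r^2w_{ee}w_{\mu\mu}=x^2\,\frac{w_{\mu\mu}}{w_{ee}}.\tag{10}
$$

## IV. LIMIT SETTING PROCEDURE AND VALIDATION

The experimental inputs are listed in Table I. A point $(r,U)$ is called excluded if it violates a decay limit, the muon-pair limit, or the combined Bhabha and muonium limit derived below. Every decay limit is first weakened by a factor of 1.5. This is an allowance for muon-mass corrections to Eq. (8) and for the dependence of the efficiency on the decay distribution.

**TABLE I.** Published inputs. The LEP limits are at 95% CL and the others at 90% CL.

| Process | Published limit | Consequence |
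|---|---|---|
| $e^+e^-\to e^+e^-$, A0 [13] | $\Lambda^+>17.0$ TeV, $\Lambda^->11.8$ TeV | $x<1.318\times10^{-3}$; $-x<2.736\times10^{-3}$ for the opposite sign |
| $e^+e^-\to\mu^+\mu^-$, A0 [13] | $\Lambda^+>12.6$ TeV | $y<2.40\times10^{-3}$ |
| Muonium conversion [9,10] | coefficient below $7.8\times10^{-8}$ GeV$^{-2}$ | $r\sqrt{w_{ee}w_{\mu\mu}}<r_M=2.37\times10^{-3}$ |
| $\mu\to3e$ [14] | $B<1.0\times10^{-12}$ | Eq. (8) |
| $\tau^-\to e^+(e^-e^-,\ e^-\mu^-,\ \mu^-\mu^-)$ [15] | $B<(2.7,\ 1.8,\ 1.7)\times10^{-8}$ | Eqs. (8), (9) |
| $\tau^-\to\mu^+(e^-e^-,\ e^-\mu^-,\ \mu^-\mu^-)$ [15] | $B<(1.5,\ 2.7,\ 2.1)\times10^{-8}$ | Eqs. (8), (9) |

The Bhabha and muonium data are combined at fixed $U$ by a Bayesian method. The prior is flat in $r\ge0$, as it is in $1/\Lambda^2$ in Ref. [13]. Write $\xi=10^3x$. For a Gaussian likelihood with mean $m$ and width $\sigma$, the 95% upper limit on $\xi\geq0$ is

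$$
\xi_{\rm up}=m+z\sigma,\qquad Q(z)=0.05\,Q(-m/\sigma),\tag{11}
$$

where $Q$ is the upper tail probability of the standard normal distribution.

The Bhabha cross-section is linear in $x$ to a few percent in the relevant range, so its likelihood is taken to be Gaussian. Equation (11) and its mirror image reproduce the two published Bhabha limits for

$$
m=-1.08,\qquad\sigma=0.97.\tag{12}
$$

This reconstruction can be checked against the independent fit of Ref. [12]. That fit gives $[c_{\ell e}]_{1111}=2x=(-0.23\pm0.22)\times10^{-2}$, or $\xi=-1.15\pm1.10$. The central values agree. The error of Ref. [12] is somewhat larger, as expected, since 21 other parameters are left free there.

The muonium experiment observed one event over an expected background $b=1.7$ [9]. Its likelihood is proportional to $(1+n/b)e^{-n}$, where by Eq. (10) the expected signal is

$$
n=N\,\frac{w_{\mu\mu}}{w_{ee}}\,\frac{x^2}{r_M^2}.
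$$

Here $N$ is the number of signal events at the 90% CL limit. For these counts the classical construction gives $N=2.19$ and the Bayesian one gives $N=3.06$. The smaller value yields the weaker constraint and is used here.

The likelihood factorizes as

$$
(1+n/b)\,e^{-n}=e^{-(1-1/b)n}\left[(1+n/b)\,e^{-n/b}\right],\tag{13}
$$

and the bracket is non-increasing in $n$. If $w_{\mu\mu}/w_{ee}\ge0.95$, then

$$
(1-1/b)\,n\ \ge\ \frac{0.411\times2.19\times0.95}{2.37^2}\,\xi^2\ \ge\ 0.15\,\xi^2 .
$$

The muonium likelihood is therefore $e^{-0.15\xi^2}h(\xi)$, with $h$ positive and non-increasing.

Dropping $h$ can only weaken the limit. For any density $p$ and any $\xi_0>0$,

$$
\int_{\xi_0}^\infty p\,h\le h(\xi_0)\int_{\xi_0}^\infty p,\qquad \int_0^{\xi_0}p\,h\ge h(\xi_0)\int_0^{\xi_0}p,
$$

so including $h$ cannot increase the posterior probability above $\xi_0$.

What remains is a Gaussian with

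$$
\sigma'=\left(0.97^{-2}+0.30\right)^{-1/2}=0.857,\qquad m'=m\,\sigma'^2/\sigma^2=-0.842 .
$$

Then $Q(-m'/\sigma')=0.163$ and $z=2.40$. Equation (11) gives the combined 95% limit

$$
x<1.22\times10^{-3}\qquad\text{whenever } w_{\mu\mu}/w_{ee}\ge0.95.\tag{14}
$$

## V. LIMITS ON DOUBLY-CHARGED BILEPTONS

For diagonal $U$ one has $w_{ee}=w_{\mu\mu}=1$ and $x=r$. Equations (14) and (5) then give

$$
M_Y>2.21\ \text{TeV}\qquad(\text{diagonal couplings}).\tag{15}
$$

Now let $U$ be any unitary matrix. Suppose that a point with $r\ge r_0=1.3\times10^{-3}$ is not excluded. Below, $B_er^2\ge3.0\times10^{-7}$ is used throughout.

**Tau mixing is small.** For either $j$, the three tau limits of Table I add up to at most $6.3\times10^{-8}$. Including the factor 1.5, Eq. (9) gives

$$
w_{j\tau}(1+w_{\tau\tau})<0.315,\qquad j=e,\mu .
$$

Adding the two inequalities gives $1-w_{\tau\tau}^2<0.315$, so $w_{\tau\tau}>0.82$. It follows that

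$$
w_{e\tau}<0.18,\qquad w_{\mu\tau}<0.18 .\tag{16}
$$

**Only two patterns remain.** Equations (4) and (16) give $w_{ee}+w_{e\mu}/2>0.91$. The $\mu\to3e$ limit gives $w_{ee}w_{e\mu}<9\times10^{-7}$. At least one of $w_{ee}$ and $w_{e\mu}/2$ exceeds 0.455, so one of the following holds:

$$
\text{(D)}\quad w_{e\mu}<2\times10^{-6},\qquad\qquad\text{(X)}\quad w_{ee}<10^{-6}.\tag{17}
$$

**Pattern (D) is excluded.** Equations (4) and (16) give $w_{ee},w_{\mu\mu}>0.90$. The modes $\tau^-\to e^+\mu^-\mu^-$ and $\tau^-\to\mu^+e^-e^-$ require

$$
w_{e\tau}w_{\mu\mu}<0.085,\qquad w_{\mu\tau}w_{ee}<0.075 .
$$

Thus $w_{e\tau}<0.095$ and $w_{\mu\tau}<0.084$. A second use of Eq. (4) gives $w_{ee},w_{\mu\mu}>0.95$, so Eq. (14) applies. But $x=r\,w_{ee}>1.23\times10^{-3}$, which contradicts it.

**Pattern (X) is bounded by muon pairs.** Equations (4) and (16) give $w_{e\mu}>1.8$. The mode $\tau^-\to e^+e^-\mu^-$ then requires

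$$
w_{e\tau}<\frac{1.5\times1.8\times10^{-8}}{1.8\,B_e\,r^2}<\frac{8.5\times10^{-8}}{r^2}.\tag{18}
$$

For $r\ge r_0$ this is below 0.051. By Eq. (4), $w_{e\mu}>1.94$, and so $|U_{e\mu}|^2$ and $|U_{\mu e}|^2$ both exceed 0.94. Equations (4), (7) and (18) also give

$$
y=r\left(1-w_{ee}-\tfrac12w_{e\tau}\right)>r\,(1-10^{-6})-\frac{4.25\times10^{-8}}{r}.\tag{19}
$$

The right-hand side increases with $r$ and exceeds $2.40\times10^{-3}$ at $r=2.42\times10^{-3}$. The muon-pair limit therefore requires $r<2.42\times10^{-3}$.

Equation (5) converts these results into

$$
M_Y>1.56\ \text{TeV}\quad\text{for every unitary }U,\tag{20}
$$

$$
M_Y>2.14\ \text{TeV}\quad\text{unless } |U_{e\mu}|^2,\ |U_{\mu e}|^2>0.94.\tag{21}
$$

Equation (20) cannot be improved by more than 1% with these inputs. For the permutation $U_{e\mu}=U_{\mu e}=U_{\tau\tau}=1$, all the rates in Eq. (8) vanish, as do $x$ and the muonium signal. Every $r<2.40\times10^{-3}$ is then allowed.

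**Sensitivity to the inputs.** The Bhabha fit lies about one standard deviation below the SM, while the bilepton contribution is positive. With $m=0$, Eq. (15) would become 1.9 TeV.

One can also replace Eq. (12) by the fit of Ref. [12]. This leaves the leptonic $Z$ couplings and the other four-lepton operators free, and so covers $Z$–$Z'$ mixing. It gives $\sigma'=0.942$, $m'=-0.844$ and $x<1.38\times10^{-3}$, or $M_Y>2.08$ TeV for diagonal couplings.

Loop corrections other than the running of $g$ are not included. They are expected to shift the masses by a few percent.

**Other coupling strengths.** The limits on $r$ also hold for generic bileptons, with $g$ replaced by a free coupling $g_{3l}$ as in Ref. [4]. They read

$$
\sqrt{M_Y^2+s}>3.52\,g_{3l}\ \text{TeV}\ \ (\text{diagonal}),\qquad
\sqrt{M_Y^2+s}>2.50\,g_{3l}\ \text{TeV}\ \ (\text{any }U).\tag{22}
$$

The benchmark $g_{3l}=0.373$ of Ref. [4] is smaller than the gauge coupling $g\simeq0.63$. Even there, Eq. (22) gives 1.29 TeV for diagonal couplings. At $g_{3l}=2$ it gives 7.0 TeV, whereas the limit of Ref. [4] never exceeds 1.2 TeV.

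## VI. LIMITS ON SINGLY-CHARGED BILEPTONS

The two bileptons form an $SU(2)_L$ doublet, and only electroweak symmetry breaking splits their masses. Let $v_\chi$ be the vacuum expectation value that breaks $SU(3)_L$. Let $v_\eta$, $v_\rho$ and $v_S$ be those of the other two triplets and of the sextet. Neglecting lepton-number-violating expectation values [16],

$$
M_W^2=\tfrac{g^2}{4}(v_\eta^2+v_\rho^2+v_S^2),\qquad
M_V^2=\tfrac{g^2}{4}(v_\chi^2+v_\eta^2+v_S^2),\qquad
M_Y^2=\tfrac{g^2}{4}(v_\chi^2+v_\rho^2+4v_S^2).\tag{23}
$$

Therefore

$$
M_V^2\ge M_Y^2-3M_W^2,\qquad \tfrac{g^2}{4}v_\chi^2\ge M_Y^2-4M_W^2.\tag{24}
$$

The first inequality places the limits on $M_V$ less than 7 GeV below those on $M_Y$. They are listed in Table II.

## VII. LIMITS ON $Z'_{331}$

The neutral gauge boson mass matrix is a sum of positive semidefinite terms, one for each scalar multiplet. Its largest eigenvalue is at least the one produced by $v_\chi$ alone, which is $g^2v_\chi^2/[3(1-3t^2)]$ [16].

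One has $t^2\ge0.30$ at $M_Z$, and $t^2$ grows with the scale. Equation (24) then gives

$$
M_{Z'}^2\ge\frac{4\,(M_Y^2-4M_W^2)}{3(1-3t^2)}\ge13.3\,(M_Y^2-4M_W^2).\tag{25}
$$

The resulting limits appear in Table II. They lie above the Landau pole of the minimal field content, so they should be read as limits on the tree-level mass parameter. The bilepton limits do not involve the $U(1)_X$ coupling, because neither leptons nor bileptons carry $X$ charge.

**TABLE II.** Lower mass limits in TeV.

| Lepton mixing | $r_{\rm up}$ | $M_Y$ | $M_V$ | $M_{Z'}$ |
|---|---|---|---|---|
| Diagonal | $1.22\times10^{-3}$ | 2.21 | 2.21 | 8.0 |
| Any $U$ outside the exception in Eq. (21) | $1.30\times10^{-3}$ | 2.14 | 2.14 | 7.8 |
| Any $U$ | $2.42\times10^{-3}$ | 1.56 | 1.56 | 5.6 |
| LHC, diagonal [4] | | 1.2 | 0.85 | 3.7 |
| LHC, diagonal [5] | | 1.3 | | about 4 |
| Earlier limit for any $U$ [7] | | 0.74 | | |

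## VIII. CONCLUSIONS

Published lepton data constrain the vector bosons of the minimal 331 Model more strongly than the LHC bilepton searches do. For diagonal couplings, the combination of Bhabha scattering and muonium conversion excludes $Y^{\pm\pm}$ and $V^\pm$ below 2.2 TeV. This is 70% above the best LHC limit on $Y^{\pm\pm}$, and about 4% above the limit implicit in the Bhabha data alone.

For arbitrary unitary mixing both bileptons are excluded below 1.56 TeV. This is twice the earlier mixing-independent limit and is also above the LHC limit for diagonal couplings. The corresponding tree-level limits on the $Z'$ mass are 8.0 TeV for diagonal couplings and 5.6 TeV in general. All these results assume that scalar exchange is negligible.

For diagonal couplings, the limits cover the whole range $M_Y\lesssim2$ TeV in which Ref. [3] finds that direct pair production could give a discovery at the High-Luminosity LHC. A bilepton in that range must instead follow pattern (X). Its light-lepton signal would be a same-sign $e^\pm\mu^\pm$ resonance, with almost no $e^\pm e^\pm$ or $\mu^\pm\mu^\pm$ events.
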